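# Genericity Through Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genericity says that a meaningless subterm cannot influence the result of a computation. Arrial, Guerrieri and Kesner proved a quantitative and stratified form of this property for call-by-value and call-by-name, using intersection types and a calculus of approximants. We give a shorter proof of the same theorem. It uses one relation on ordinary terms, which replaces diverging subterms by arbitrary ones. A reduction step inside a diverging subterm is skipped, and every other step is copied. The proof starts from the definition of meaningfulness, relies on no external result, and covers both calculi.

## 1 Introduction

***Meaningless Terms and Genericity.*** Suppose that $t$ is meaningless and that $C\langle t\rangle$ has a normal form. Genericity asserts that $C\langle u\rangle$ has the same normal form for every $u$. In call-by-name (CbN), where meaningless means unsolvable, this is classical [7]. In call-by-value (CbV), the meaningless terms are those that are not *potentially valuable* [12], also called *inscrutable*. Genericity for them was conjectured in [2].

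***Stratified Genericity.*** Arrial, Guerrieri and Kesner [5] proved the conjecture in a stronger form. Reduction may be limited to any depth $k$. The normal forms then agree up to depth $k$, and they are reached in a number of steps that does not depend on $u$.

Their proof has two stages. The first derives a qualitative statement at depth $0$ from a characterization of meaningfulness by intersection types. The second extends the calculus with a constant $\bot$ and maps each term to an approximant. It then verifies four axioms, which transfer reductions and normal forms to the extended calculus and back.

***Our Contribution: A Single Simulation.*** We write $a\sqsubseteq b$ when $b$ is obtained from $a$ by replacing some subterms that have an infinite reduction at depth $0$. If a step of $a$ takes place inside a subterm with such a reduction, $b$ can ignore it. Otherwise $b$ can perform the same step. Which case occurs depends on the step alone, and this gives the uniform step count.

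The proof uses no types, approximants, grammars of normal forms, confluence or standardization. The qualitative statement at depth $0$, an ingredient in [5], becomes a corollary.

***Methodological Remark.*** Deriving genericity from closure properties of a set of terms is the method of Kennaway, van Oostrom and de Vries [9]. It was left unclear in [5] whether that method can handle rules acting at a distance. It can, because the pattern of such a rule, however long, lies entirely at depth $0$.

***Outline.*** Section 2 defines the CbV calculus and Section 3 states four facts about divergence. Section 4 proves the theorem for CbV, and Section 5 for CbN. Section 6 compares the proof with earlier ones. The Appendix proves the two facts of Section 3 that are not immediate.

## 2 The CBV-Calculus

We work in the value substitution calculus [4], stratified as in [5].

**Syntax.** Terms, values and list contexts are given by
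$$t,u ::= v \mid t\,u \mid t[x\backslash u] \qquad\quad v,w ::= x \mid \lambda x.t \qquad\quad L ::= \square \mid L[x\backslash u].$$
The *explicit substitution* (ES) $t[x\backslash u]$ binds $x$ in $t$, and $u$ is its *argument*. Terms are taken up to $\alpha$-conversion, with bound variables chosen fresh for all terms under discussion. Capture-avoiding substitution is written $t\{x:=u\}$. We put $I=\lambda x.x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$.

**Contexts and Stratified Equality.** A *context* $C$ is a term with one hole $\square$. Plugging, written $C\langle t\rangle$, may capture variables. The *depth* of a position in a term is the number of abstractions strictly above it.

Throughout, $k\in\mathbb N\cup\{\omega\}$. We write $a=_k b$ when $a$ and $b$ become the same term after their maximal subterms at depth greater than $k$ are replaced by a fixed constant. This is an equivalence relation, and $=_\omega$ is equality.

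**Stratified Operational Semantics.** There are two rules:
$$(\mathsf{dB})\quad L\langle\lambda x.p\rangle\,q \mapsto L\langle p[x\backslash q]\rangle
\qquad\qquad
(\mathsf{s})\quad p[x\backslash L\langle v\rangle] \mapsto L\langle p\{x:=v\}\rangle .$$
Here $L$ binds no free variable of $q$ in the first rule, or of $p$ in the second. A left-hand side is a *redex*.

A *step* has the form $C\langle r\rangle\to C\langle r'\rangle$ with $r\mapsto r'$. Its *position* is that of the hole of $C$. We write $\to_k$ for steps at depth at most $k$, and call $\to_0$ *surface* reduction. A term is *$k$-normal* if it has no $\to_k$-step. (The set of these terms is written $\mathtt{no}_k$ in [5].)

Two facts can be read off the rules.

- **(F1)** Values are closed under substitution of values. Hence $a\to a'$ implies $a\{x:=v\}\to a'\{x:=v\}$, with the same rule and position.
- **(F2)** Whether a term is a redex depends only on its constructors at depth $0$. Hence if $a$ is $k$-normal and $a=_k b$, then $b$ is $k$-normal.

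**Meaningfulness.** *Testing contexts* are given by $T ::= \square \mid T\,u \mid (\lambda x.T)\,u$. A term $t$ is *meaningful* if $T\langle t\rangle\to_0^* v$ for some $T$ and some value $v$. Otherwise it is *meaningless*.

## 3 Towards Genericity: Diverging Terms

A term *diverges* if some infinite sequence of surface steps starts from it. For example, $\Omega$ and $x\,\Omega$ diverge, while $\lambda x.\Omega$ does not.

**Proposition 1 (Divergence).**

- **(D1)** *A diverging term has a redex at depth $0$. A term with a diverging subterm at depth $0$ diverges.*
- **(D2)** *If $a$ diverges and $v$ is a value, then $a\{x:=v\}$ diverges.*
- **(D3)** *If $a$ diverges and $a\to a'$, at any depth, then $a'$ diverges.*
- **(D4)** *Every meaningless term diverges.*

*Proof.* (D1) holds by definition, and (D2) follows from (F1). Facts (D3) and (D4) are proved in Appendices A.1 and A.2. ∎

## 4 Call-by-Value Stratified Genericity

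### 4.1 Replacing Diverging Subterms

Let $\sqsubseteq$ be the least relation on terms closed under the rules
$$\frac{a\text{ diverges}}{a\sqsubseteq b}\qquad
\frac{}{x\sqsubseteq x}\qquad
\frac{p\sqsubseteq p_1}{\lambda x.p\sqsubseteq\lambda x.p_1}\qquad
\frac{p\sqsubseteq p_1\quad q\sqsubseteq q_1}{p\,q\sqsubseteq p_1\,q_1}\qquad
\frac{p\sqsubseteq p_1\quad q\sqsubseteq q_1}{p[x\backslash q]\sqsubseteq p_1[x\backslash q_1]}$$

The relation is reflexive and closed under contexts. In particular, if $t$ diverges then $C\langle t\rangle\sqsubseteq C\langle u\rangle$ for all $C$ and $u$.

If $a\sqsubseteq b$ and $a$ does not diverge, then the last rule applied is not the first one. So $a$ and $b$ have the same root constructor, or are the same variable, and their immediate subterms are related. We call this *inversion*.

**Lemma 2 (Substitution).** *If $a\sqsubseteq b$ and $v\sqsubseteq w$, where $v,w$ are values, then $a\{x:=v\}\sqsubseteq b\{x:=w\}$.*

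*Proof.* By induction on the derivation of $a\sqsubseteq b$. For the first rule use (D2). For a variable, the goal is $v\sqsubseteq w$ or $y\sqsubseteq y$. The other cases follow from the induction hypothesis. ∎

Call a step $a\to a'$ *idle* if its redex is, or lies inside, a diverging subterm of $a$. Otherwise call it *active*.

**Lemma 3 (Simulation).** *Let $a\sqsubseteq b$ and $a\to a'$.*

1. *If the step is idle, then $a'\sqsubseteq b$.*
2. *If the step is active, then there is a step $b\to b'$, with the same rule and position, such that $a'\sqsubseteq b'$.*

*Proof.* By induction on $a$. There are three cases.

*The term $a$ diverges.* The step is idle. By (D3) $a'$ diverges, so $a'\sqsubseteq b$.

*The term $a$ does not diverge, and the step is in an immediate subterm $c$.* By inversion, $b$ has the same root constructor and related immediate subterms. The step is idle in $a$ exactly when it is idle in $c$. Apply the induction hypothesis to $c$ and put back the root constructor.

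*The term $a$ does not diverge, and the step is at the root.* The step is active, and $a$ is $L\langle\lambda x.p\rangle\,q$ or $p[x\backslash L\langle v\rangle]$. By (D1), no subterm of $a$ at depth $0$ diverges. So inversion applies at the root, at each ES of $L$, and at the term in the hole of $L$. It gives, respectively,
$$b=L_1\langle\lambda x.p_1\rangle\,q_1\qquad\text{or}\qquad b=p_1[x\backslash L_1\langle v_1\rangle].$$
Here $p\sqsubseteq p_1$, $q\sqsubseteq q_1$, $v\sqsubseteq v_1$, and $v_1$ is a value. The lists $L$ and $L_1$ bind the same variables and have related arguments. Thus $b$ is a redex for the same rule. The two reducts are related:
$$L\langle p[x\backslash q]\rangle\sqsubseteq L_1\langle p_1[x\backslash q_1]\rangle
\qquad\text{or}\qquad
L\langle p\{x:=v\}\rangle\sqsubseteq L_1\langle p_1\{x:=v_1\}\rangle ,$$
by the rule for ES and, on the right, Lemma 2. ∎

**Lemma 4 (Normal Forms).** *If $a\sqsubseteq b$ and $a$ is $k$-normal, then $a=_k b$ and $b$ is $k$-normal.*

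*Proof.* By (D1), a diverging subterm of $a$ at depth $d\le k$ would give a redex of $a$ at depth $d$. So there is none. Inversion therefore applies, from the root downwards, at every position of depth at most $k$. Hence $a=_k b$, and $b$ is $k$-normal by (F2). ∎

### 4.2 Quantitative Stratified Genericity

**Theorem 5 (CBV Quantitative Stratified Genericity).** *Let $k\in\mathbb N\cup\{\omega\}$ and let $t$ be meaningless. Suppose that $C\langle t\rangle\to_k^m n$ with $n$ a $k$-normal term. Then there is $i\le m$ such that, for every term $u$, there are $k$-normal terms $t'$ and $u'$ with*
$$C\langle t\rangle\to_k^i t',\qquad C\langle u\rangle\to_k^i u',\qquad t'=_k n=_k u'.$$

*Proof.* Let $i$ be the number of active steps in the given sequence, and let $u$ be any term. By (D4) $t$ diverges, so $C\langle t\rangle\sqsubseteq C\langle u\rangle$. Applying Lemma 3 to each step gives $C\langle u\rangle\to_k^i u'$ with $n\sqsubseteq u'$. By Lemma 4, $u'$ is $k$-normal and $n=_k u'$. The choice $u=t$ provides $t'$. ∎

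This contains the statement of [5]. The proof also shows that the two sequences of length $i$ use the same rules at the same positions.

If the given sequence is a shortest one to a $k$-normal form, then $i=m$, because $C\langle t\rangle\to_k^i t'$. For other sequences one cannot require $i=m$. Indeed, $(\lambda y.I)(\lambda z.\Omega)$ reaches $I$ in any number $m\ge2$ of steps, while $(\lambda y.I)(\lambda z.z)$ does so in exactly two.

**Corollary 6 (Full and Surface Genericity).** *Let $t$ be meaningless.*

1. *If $C\langle t\rangle\to^* n$ with $n$ an $\omega$-normal term, then there is $i$ such that $C\langle u\rangle\to^i n$ for every $u$.*
2. *If $C\langle t\rangle$ is meaningful, then so is $C\langle u\rangle$ for every $u$.*

*Proof.* For (1), take $k=\omega$. For (2), let $T\langle C\langle t\rangle\rangle\to_0^* v$ and apply the theorem to the context $T\langle C\rangle$ with $k=0$. Then $T\langle C\langle u\rangle\rangle\to_0^* u'=_0 v$, so $u'$ is a value. ∎

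## 5 Call-by-Name Stratified Genericity

**Syntax and Stratified Operational Semantics.** The CbN calculus of [5] has the same terms. It is obtained from Section 2 by three changes.

- The *depth* of a position is the number of arguments, of applications or of ES, that contain it.
- Every term counts as a value, and the list context in rule $\mathsf s$ is empty. The rule thus reads $p[x\backslash q]\mapsto p\{x:=q\}$.
- A term $t$ is *meaningful* if $T\langle t\rangle\to_0^* I$ for some testing context $T$.

The definitions of $\to_k$, $=_k$, divergence and $\sqsubseteq$ are read with these changes. Facts (F1) and (F2) still hold.

**Theorem 7 (CBN Quantitative Stratified Genericity).** *Theorem 5 and Corollary 6 hold in the CbN calculus.*

*Proof.* Facts (D1) and (D2) hold for the same reasons as before, and the Appendix proves (D3) and (D4) for both calculi.

The proofs leading to Theorem 5 inspect the calculus only in the root case of Lemma 3. For $\mathsf{dB}$ that case is unchanged, since the ES of $L$ and the abstraction in $L\langle\lambda x.p\rangle\,q$ are still at depth $0$. For $\mathsf s$, inversion at the root of $p[x\backslash q]$ already gives the redex $b=p_1[x\backslash q_1]$, and Lemma 2 relates the reducts.

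In Corollary 6(2), replace $v$ by $I$ and note that $u'=_0 I$ implies $u'=I$. ∎

## 6 Related Works and Conclusion

***Related Works.*** CbN genericity has many proofs, among them those by continuity [7], head normal forms [13], leftmost reduction [11] and Taylor expansion [6]. The works closest to this one are the following.

- Kennaway, van Oostrom and de Vries [9] derive genericity from axioms on a set of meaningless terms, and Section 4 follows their scheme. Facts (D2) and (D3) are closure conditions of their kind, and (D1) plays the role of their overlap condition. We add reduction at a distance, CbV, the levels $k$ and the step count.
- Arrial, Guerrieri and Kesner [5] introduced the stratified statement and gave the only other proof of it that we know. In their terms, $a\sqsubseteq b$ says that the meaningful approximant of $a$ lies below $b$. Defining this relation directly merges their two dynamic axioms into Lemma 3, and their two axioms on normal forms into Lemma 4.
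- Accattoli and Lancelot [3] study the surface property of Corollary 6(2) under the name *light genericity*. Kesner, Arrial and Guerrieri [10] derive that property for both calculi from the bang calculus. It does not compare normal forms or count steps.
- García-Pérez and Nogueira [8] prove genericity in Plotkin's calculus for a different notion of meaninglessness, by following a marked subterm along a complete strategy.

Facts (D3) and (D4) are not new. Fact (D4) follows from one direction of the operational characterization of meaningfulness [14, 4]. Fact (D3) follows from the normalization and diamond properties of surface reduction (see [2] for CbV). Our direct proof of (D3) exploits the separate termination of the two rules, a familiar device for calculi at a distance [1, 4]. The self-reproducing term in A.2 is a version of the well-known "ogre", and the CbN argument there is the classical one [7, 14].

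***Conclusion.*** Quantitative stratified genericity follows from one simulation lemma and four elementary facts about surface divergence. The simulation does not mention $k$, so all levels are handled at once. The common length of the reductions is the number of steps performed outside diverging subterms.

## Technical Appendix

## A Proofs of Section 3

Unless a calculus is named, each argument applies to both CbV and CbN.

### A.1 Reduction Preserves Divergence

Let $R,Q$ range over the two rules. We write $\twoheadrightarrow_Q$ for a finite, possibly empty, sequence of $Q$-steps at any depths.

**Lemma 8 (Redexes Persist).** *Let $r\mapsto r'$ by rule $R$, and let $r\to e$ be a $Q$-step that is not at the root. Then $e\mapsto e'$ by rule $R$, for some $e'$ with $r'\twoheadrightarrow_Q e'$. If $r\to e$ is a surface step, then $r'$ reaches $e'$ in exactly one surface $Q$-step.*

*Proof.* The redex $r$ is $L\langle\lambda x.p\rangle\,q$ or $p[x\backslash L\langle v\rangle]$. There are three possibilities for the $Q$-step.

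*It lies in $p$, in $q$, or in the argument of an ES of $L$.* Then $e$ is still an $R$-redex. That component occurs once in $r'$, at no greater depth, either unchanged or with $\{x:=v\}$ applied. Repeat the step there, using (F1).

*It lies in $v$.* Then it is not a surface step, and it turns $v$ into a value, so $e$ is still an $R$-redex. Repeat the step in each substituted copy of $v$ in $r'$.

*It fires an ES of $L$.* Write $L=L_1\langle L_2[y\backslash L_3\langle w\rangle]\rangle$, where $w$ is a value and, in CbN, $L_3=\square$. Put $\theta=\{y:=w\}$ and $L'=L_1\langle L_3\langle L_2\theta\rangle\rangle$. For any term $c$ in the hole of $L$, firing this ES is the surface step $L\langle c\rangle\to_0L'\langle c\theta\rangle$. The variable $y$ is not free in $q$ when $R=\mathsf{dB}$, nor in $p$ when $R=\mathsf s$. So, respectively,
$$e=L'\langle\lambda x.p\theta\rangle\,q\mapsto L'\langle (p[x\backslash q])\theta\rangle
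\qquad\text{or}\qquad
e=p[x\backslash L'\langle v\theta\rangle]\mapsto L'\langle (p\{x:=v\})\theta\rangle .$$
In both cases the reduct is the result of firing the same ES in $r'$. ∎

**Lemma 9 (Commutation).** *Let $a\to_0a'$ by rule $R$, and let $a\twoheadrightarrow_Q b$. Then there is $b'$ with $a'\twoheadrightarrow_Q b'$ such that either $b\to_0b'$ by rule $R$, or else $R=Q$ and $b'=b$.*

*Proof.* Suppose first that $a\twoheadrightarrow_Q b$ is a single step, and compare the two positions.

- If they are equal, then $R=Q$ and $a'=b$.
- If they are disjoint, the two steps commute.
- Otherwise one redex contains the other, and the outer one is at depth $0$. Apply Lemma 8 to the outer redex. When it is the $Q$-redex, the last sentence of that lemma provides the surface $R$-step from $b$.

The general case follows by induction on the length of $a\twoheadrightarrow_Q b$. For the empty sequence take $b'=a'$. If the second alternative occurs at some step, then $a'\twoheadrightarrow_Q b$ and we take $b'=b$. ∎

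**Lemma 10 (Separate Termination).** *An infinite sequence of surface steps uses each rule infinitely often.*

*Proof.* It suffices to show that surface steps by a single rule terminate. A $\mathsf{dB}$-step lowers the number of applications. In CbV, a surface $\mathsf s$-step lowers the number of ES at depth $0$, since a value has none.

In CbN, for a map $\rho$ from variables to $\mathbb N$, define
$$|x|_\rho=\rho(x),\qquad |\lambda x.p|_\rho=|p|_{\rho[x\mapsto0]},\qquad |p\,q|_\rho=|p|_\rho,\qquad |p[x\backslash q]|_\rho=1+|p|_{\rho[x\mapsto|q|_\rho]}.$$
Induction on $p$ gives $|p\{x:=q\}|_\rho=|p|_{\rho[x\mapsto|q|_\rho]}$. So an $\mathsf s$-step at the root lowers $|\cdot|_\rho$ by one, for every $\rho$. The last three clauses extend this to every surface $\mathsf s$-step. ∎

*Proof of (D3).* Let $a=a_0\to_0a_1\to_0\cdots$ be infinite, and let $a\to b_0$ be a $Q$-step. Lemma 9 yields terms $b_1,b_2,\dots$ with $a_j\twoheadrightarrow_Q b_j$ and, for each $j$, either $b_j\to_0b_{j+1}$ or $b_j=b_{j+1}$. The first alternative holds whenever $a_j\to_0a_{j+1}$ uses the rule other than $Q$. By Lemma 10 this happens infinitely often, so $b_0$ diverges. ∎

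### A.2 Meaningless Terms Diverge

*Proof of (D4).* Suppose that $t$ does not diverge. Then $t\to_0^*n$ for some $0$-normal $n$. We show that $t$ is meaningful.

For a closed value $w$, let $a^w$ be $a$ with $w$ substituted for every free variable. Let $x_1,\dots,x_j$ be the free variables of $t$, and consider the testing context
$$T_w=(\lambda x_1.\cdots((\lambda x_j.\square)\,w)\cdots)\,w .$$
Two root steps for each variable, followed by (F1), give $T_w\langle t\rangle\to_0^*t^w\to_0^*n^w$. It remains to choose $w$.

*Call-by-value.* Let $D=\lambda z.\lambda y.zz$ and $w=\lambda y.DD$. Then $w\,v\to_0^2DD\to_0^2w$ for every value $v$. Call a term an *answer* if it has the form $L\langle\lambda x.p\rangle$. We show, by induction on the $0$-normal term $n$, that $n^w$ surface-reduces to a value, which is $w$ if $n$ is not an answer.

- If $n$ is a variable or an abstraction, no step is needed.
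- If $n=p\,q$, then $p$ and $q$ are $0$-normal and $p$ is not an answer. So $n^w\to_0^*w\,v\to_0^*w$ for some value $v$.
- If $n=p[x\backslash q]$, then $p$ and $q$ are $0$-normal and $q$ is not an answer. Reducing $q^w$ to $w$ and firing the ES gives $n^w\to_0^*p^w$. Now apply the induction hypothesis to $p$, which is an answer exactly when $n$ is.

Hence $T_w\langle t\rangle$ surface-reduces to a value.

*Call-by-name.* Every ES is a redex, so $n$ has no ES at depth $0$. Therefore $n=\lambda y_1\dots y_l.\,z\,q_1\cdots q_h$ for some variable $z$, free or bound. Let $w=\lambda z_1\dots z_h.I$ and $T=T_w\,w\cdots w$, with $l$ added arguments. Then
$$T\langle t\rangle\to_0^*n^w\,w\cdots w\to_0^*w\,q_1^w\cdots q_h^w\to_0^*I .\qquad ∎$$
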